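\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}

\title{Self-Repairing Peer-to-Peer Networks at Optimal Message Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many messages a peer-to-peer network needs in order to repair
itself under arbitrary attacks. We give a deterministic strategy in which every
node stores a constant amount of information, and which keeps the whole network
an expander of maximum degree~3 and average degree arbitrarily close to~2. It
sends $O(1)$ messages per attack or join in the amortized sense, and
$O(\log\log n)$ messages in the worst time step. The best earlier self-healing
expanders use $O(\log n)$ messages per change. Our worst-case bound uses a
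clock, and our amortized bound does not. We also prove a matching worst-case
lower bound of $\Omega(\log\log n)$ for deterministic strategies that conserve
edges and store only the addresses of nearby nodes.
\end{abstract}

\section{Introduction}

Many complex systems can be described as networks, and one of the first
questions about a network is how much damage it can absorb. For a static
network the answer depends on its structure alone. A network whose nodes can
create and drop connections can also respond to the damage.

Peer-to-peer networks are of this second kind. Any peer can connect to any other
whose address it knows. However, no peer sees the whole network, and any peer
may disappear together with the data it holds. Repairs must therefore be
organized by nodes that know very little.

\citet{csardi04} asked whether nodes holding a constant amount of information
can keep such a network working under continual attack, when the numbers of
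nodes and edges are fixed. Their simulations indicated that rewiring to second
neighbors preserves a large component once the average degree exceeds about~2,
although the lists that this rule needs are not of constant size. Later work
showed how to keep the entire network an expander, using $O(\log n)$ messages
per change in a network of $n$ nodes \citep{dex16,dinitz17}.

The aim of the present work is to find the true cost of such repairs. We show
that $O(1)$ amortized messages and $O(\log\log n)$ messages in the worst case
suffice. This holds with constant memory per node, for every average degree
above~2, and against an attacker who knows everything. We also show that the
worst-case bound is optimal when, as in the original model, edges are conserved.

Section~\ref{sec:related} reviews earlier work and credits the ideas that we
borrow. Section~\ref{sec:model} defines the model. Section~\ref{sec:results}
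presents a simple strategy, then a faster one, and then the lower bound.
Section~\ref{sec:conclusions} concludes.

\section{Related Work}
\label{sec:related}

\citet{albert00} showed that removing hubs quickly breaks up a scale-free
network that does not repair itself. Repair with proved guarantees was studied
by \citet{kuhn05}, who let groups of peers simulate the vertices of a hypercube.
The Forgiving Tree and Forgiving Graph \citep{hayes08,hayes12} and Xheal
\citep{xheal11} repair an arbitrary network while staying close to its original
shape. \citet{augustine15} and \citet{cruciani25} maintain expanders under many
simultaneous changes, against an attacker who does not see their random choices.

The closest results concern one change at a time by an all-knowing attacker.
The algorithm DEX of \citet{dex16} keeps a bounded-degree expander using
$O(\log n)$ rounds and messages per change, with high probability.
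\citet{dinitz17} made these bounds deterministic and improved the expansion
constant. To our knowledge no smaller message bound, even amortized, has been
published, and neither has a superconstant lower bound. These two algorithms
retain some advantages. They need no timers, and they change $O(1)$ edges in the
worst case, whereas we change $O(1)$ amortized and $O(\log\log n)$ in the worst
case.

We use several known ideas. Groups of peers come from \citet{kuhn05}. Simulating
a fixed expander and replacing it gradually comes from DEX, and passing between
expanders through covering maps comes from \citet{dinitz17}. A hierarchy of bins
for a shared resource was introduced by \citet{afek96}; we move the contents of
a bin in constant time by storing them as binomial trees \citep{vuillemin78}.
Working with polylogarithmic groups is a standard device in data structures
\citep{dietz87}. The halving argument in Lemma~\ref{lem:search} adapts the
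greedy online matching of \citet{musatov11}; see also \citet{bauwens22}, who
interleave copies of a graph to obtain worst-case bounds. The lower bound
evaluates a global process locally, in the manner of \citet{parnas07}.

\section{Model Description}
\label{sec:model}

\subsection{What can the attacker do?}

\citet{csardi04} remove a random neighbor of a random node, and attach newcomers
at random. We allow all choices. At the start of each time step the attacker,
who sees the state of every node, may cause one \emph{event} or do nothing.
There are two kinds of event. An \emph{attack} removes a node with its edges and
its data, and only its neighbors notice. A \emph{join} attaches a newcomer by
one edge to an existing node, its \emph{contact}. One step of the original model
corresponds to two of ours.

\subsection{The model assumptions}

The network is \emph{undirected}, with $n$ nodes and $m$ edges, and multiple
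edges are allowed. We assume that $n$ never falls below a large constant $n_0$.

Every node has an \emph{address} that fits in one word of $O(\log n)$ bits. A
node can send a message of $O(1)$ words to any address it holds, and it learns
addresses only through messages and joins. Creating or dropping an edge counts
as a message between its ends. As in DEX, but unlike in the original model,
nodes other than the former neighbors of an attacked node may take part in a
repair.

Time is \emph{discrete}. All steps have the same length and consist of
synchronous rounds. For our main strategy $O(\log\log n)$ rounds per step are
enough, where $n$ is the largest size that the network reaches. Nodes have a
\emph{clock}: they can count steps and act at a chosen step. The clock says
nothing about whether or where an event has occurred. When we say that a
strategy works \emph{without a clock}, we mean the model of DEX, in which all
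activity starts from an event and the attacker waits until it has ended.

We measure the health of the network by its \emph{expansion}. This is the
minimum, over nonempty sets $S$ of at most $n/2$ nodes, of the number of edges
leaving $S$ divided by $|S|$. A network of bounded degree and constant expansion
is connected and has diameter $O(\log n)$.

\section{Results}
\label{sec:results}

\begin{theorem}
\label{thm:upper}
For every $0<\eps\le1$ there is a deterministic strategy, with a starting
network of every size $n\ge n_0(\eps)$, that guarantees the following against
every attacker.
\begin{enumerate}
\item[(a)] After each step the network has maximum degree at most $3$, at most
$(1+\eps)n$ edges, and expansion $\Omega(\eps)$.
\item[(b)] Each node stores $O(1)$ words. After each step it holds only
addresses of nodes within distance $O(1)$.
\item[(c)] Each step uses $O(\log\log n)$ messages in the whole network.
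\item[(d)] A run with $T$ events uses $O(T)$ messages in total.
\item[(e)] As long as $n$ stays within $10\%$ of its initial value, $m-n$ is the
same after every step.
\end{enumerate}
The constants in $O(\cdot)$ depend on $\eps$. All of this except (c) can be
achieved without a clock.
\end{theorem}

By (e), alternating attacks and joins leave the numbers of nodes and edges
fixed, as the original model requires.

The expansion in (a) has the best possible order. A spanning tree of maximum
degree~3 has an edge that splits it into two parts of at least $(n-1)/3$ nodes
each, and at most $m-n+2$ edges of the network join these parts. So the
expansion is $O(\eps+1/n)$, and average degree~2 is the threshold for keeping
such a network an expander. The bound (d) is plainly optimal. The next theorem
shows that (c) is optimal for deterministic strategies satisfying (a), (b)
and~(e).

\begin{theorem}
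\label{thm:lower}
Fix $\Delta$ and $\eta>0$. Consider a deterministic strategy, possibly with a
clock, and a starting network of $N$ nodes. Suppose that in every run of at most
$N^{1/4}$ steps without attacks, initially and after every step,
\begin{enumerate}
\item[(i)] the maximum degree is at most $\Delta$, and nodes hold only addresses
of nodes within distance $\Delta$;
\item[(ii)] $m-n$ has its initial value;
\item[(iii)] the expansion is at least $\eta$.
\end{enumerate}
Then some step of some such run uses $\Omega(\log\log N)$ messages.
\end{theorem}

\subsection{The team network}
\label{sec:teams}

We need one published fact. The \emph{Margulis graph} on $\mathbb Z_w^2$ joins
$(x,y)$ to
\[
(x\pm2y,\,y),\quad (x\pm(2y+1),\,y),\quad (x,\,y\pm2x),\quad (x,\,y\pm(2x+1)).
\]
It is 8-regular with second eigenvalue at most $5\sqrt2$, so its expansion is at
least $(8-5\sqrt2)/2>0.46$ \citep[Theorems 8.2 and 2.4]{hoory06}. Thus a set $U$
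of at most half the vertices has at least $|U|/20$ neighbors outside $U$. In a
Margulis graph with $V$ vertices it follows that
\begin{equation}
\label{eq:ball}
\#\{\text{vertices within distance $r$ of $U$}\}\ \ge\
\min\{1.05^r|U|,\ V/2\}.
\end{equation}

The nodes are divided into $M=4^a$ \emph{teams}, numbered $0,\dots,M-1$. Each
team points to the next one. Team $z$ also has coordinates
$(x,y)\in\mathbb Z_{2^a}^2$: the $j$th most significant of the $a$ base-4 digits
of $z$ supplies the $j$th least significant bits of $x$ and $y$. Each team
points to its neighbors in the Margulis graph.

Let $K=10^4$, and let $k$ be a constant fixed below. Every team has $K$
\emph{seats}, each \emph{full} or \emph{empty}, and a \emph{slack}
$\sigma\in\{0,\dots,k-1\}$. A team with $\varphi$ full seats has exactly
$k(1+\varphi)+\sigma$ members, and they form a path. We write $f$ for the
fraction of all $KM$ seats that are full. Then
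\begin{equation}
\label{eq:size}
n=kKM(f+\theta/K)\qquad\text{for some }1\le\theta<2 .
\end{equation}

Each team stores a bounded number of records, among them its seats. A record has
a fixed number of pointers, and is the target of a bounded number of pointers.
Every pointer is an edge between the two teams concerned and can be followed in
both directions. An unused pointer is an edge inside its own team. The
constructions below put at most $D$ pointer ends at any team, where $D$ is an
absolute constant. We set $k=\lceil(D+1)/\eps\rceil$ and attach the pointer ends
of a team to distinct members.

Every member keeps a copy of its team's records. It also keeps the member lists
and pointer attachments of its own team and of the teams linked to it. This
gives Theorem~\ref{thm:upper}(b). Changing a record, following or redirecting a
pointer, and moving $k$ members between two teams in contact each cost $O(1)$
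messages, including the updating of all copies. We call these actions
\emph{operations}.

After an attack, a former neighbor on the path knows everything that was lost.
It closes the path, reattaches the pointers and informs the linked teams. After
a join, the newcomer enters the team of its contact. Usually only $\sigma$
changes. Otherwise the team makes a \emph{request}.
\begin{itemize}
\item If $\sigma$ would become $-1$, it asks for any full seat. That seat
becomes empty, and its team sends $k$ members to the requester.
\item If $\sigma$ would become $k$, it asks for any empty seat. That seat
becomes full, and its team receives $k$ members from the requester.
\end{itemize}
Each event causes at most one request, and the number of teams and pointers does
not change. Hence neither does $m-n$.

The next lemma allows some extra teams, which we need when the network is
resized.

\begin{lemma}
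\label{lem:expansion}
Suppose that $M$ \emph{core} teams are linked as a Margulis graph. Suppose that
every other team is assigned to a core team to which it is linked, with at most
four assigned to each. Then Theorem~\ref{thm:upper}(a) holds.
\end{lemma}

\begin{proof}
A node has at most two path edges and one pointer end. There are at most $n/k$
teams, so $m\le n+Dn/k\le(1+\eps)n$.

A core team and its assigned teams form a connected \emph{part} of at most
$s=5k(K+2)$ nodes. Take a cut $(S,\bar S)$ crossed by $c$ edges. Let $X$, $Y$
and $Z$ be the sets of parts inside $S$, inside $\bar S$, and split by the cut.
Each split part contains a crossing edge, so $|Z|\le c$. By symmetry assume
$|X|\le|Y|$. At least $0.46|X|$ Margulis edges leave $X$. At most $c$ of them go
to $Y$ and at most $8|Z|$ go to $Z$, so $|X|\le20c$. Therefore
$|S|\le s(|X|+|Z|)\le21sc$, and the expansion is at least
$1/(21s)=\Omega(\eps)$.
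\end{proof}

It remains to serve requests cheaply, and to change $M$ when necessary.

\subsection{The counting strategy}
\label{sec:counting}

The teams store a complete 4-ary tree with levels $0,\dots,a$. Leaf $z$ is
stored by team $z$, and no team stores more than one inner vertex. Team $z$ can
be reached from the root in $a$ hops by reading the digits of $z$.

A \emph{block of order $i$} is a set of $2^i$ seats that are all full or all
empty. It is stored as a binomial tree in which each seat points to its first
child and its next sibling. Two blocks of the same order and kind can be joined
by making one root the first child of the other, and this can be undone. Both
actions take $O(1)$ operations, and so does handing a block to a new owner. Only
pointers change; no node moves.

Fix a level $h\le a$. Every tree vertex at a level $i<h$ is a \emph{counter}. It
owns four blocks of order $i$. Initially two are full, and between requests one,
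two or three are full. A \emph{swap} at a vertex takes one of its blocks and
gives it a block of the same order and the opposite kind.

A request is served with a seat owned by the requester's leaf. That seat changes
its kind, which amounts to a swap at the leaf. Whenever a swap leaves a counter
with four blocks of one kind, the counter joins two of them, swaps the result at
its parent, and splits the block that it receives. It then has two blocks of
each kind again.

\begin{lemma}
\label{lem:counters}
A request causes at most one swap per level. The first $Q$ requests cause at
most $Q/2^i$ swaps at level $i$, for each $i\le h$. The counters own fewer than
$8M$ seats.
\end{lemma}

\begin{proof}
The first statement is clear. Starting from two blocks of each kind, a counter
must undergo at least two swaps before it swaps at its parent. So each level has
at most half as many swaps as the level below it. The counters own
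$\sum_{i<h}4\cdot2^i\cdot M/4^i<8M$ seats.
\end{proof}

The \emph{counting strategy} takes $h=a$ and lets the root keep all remaining
blocks in two stacks, one of each kind. If $0.01\le f\le0.99$, neither stack is
empty, because $8M<0.001KM$. This proves the following.

\begin{proposition}
\label{prop:counting}
While $0.01\le f\le0.99$, the counting strategy handles each event with
$O(\log n)$ messages and $T$ events with $O(T)$ messages. It needs no clock.
\end{proposition}

\subsection{The `depot' strategy}
\label{sec:depots}

The counting strategy is occasionally slow, because a request can climb the
whole tree. We now stop the counters at height $O(\log\log n)$. The vertices at
that height obtain their blocks from depots, which are refilled on a fixed
timetable. Put
\[
L=\log_2M,\qquad r=\lceil\log_{1.05}(L+1)\rceil,\qquad P=9^rL,
\]
and let $h$ be the least integer with $2^h\ge70(L+1)P$. Then $P=L^{O(1)}$, so
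$r$ and $h$ are $O(\log L)$. The $H=M/4^h$ vertices at level $h$ are called
\emph{hubs}. A \emph{crate} is a linked list of $P$ blocks of order $h$ and of
the same kind.

\paragraph{Depots.}
There are two \emph{systems}, each consisting of $16H$ depots linked as a
Margulis graph. A depot has \emph{slots} $0,\dots,L$, reached through a binary
tree of depth $O(\log L)$. Slot~0 of depot $i$ in each system is \emph{private}
to hub $i$, which has a permanent pointer to it. There are $O(HL)=o(M/L)$ such
records, and they are stored on distinct teams at positions computable from
their numbers.

A \emph{fresh} slot owns one full crate and one empty crate. A hub owns $6P$
blocks. It keeps them in crates, with at most one incomplete crate of each kind,
so a swap takes $O(1)$ operations. Initially all slots are fresh and each hub
has $3P$ full blocks.

All other seats form the \emph{stock}, two stacks of crates at the root, except
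for a remainder of less than one crate that stays empty and unused. Hubs and
slots own $(6+64(L+1))P2^hH\le M$ seats. So fewer than $10M=0.001KM$ seats are
outside the stock. If $0.01\le f\le0.99$, the stock contains crates of both
kinds.

\paragraph{The timetable.}
Time is divided into \emph{epochs} of $E=32HL(L+1)$ steps. The hubs use the two
systems in alternate epochs. A hub may \emph{claim} a fresh slot of the system
in use. It then exchanges one crate with the slot, which stops being fresh.

During each epoch, every slot of the resting system has its own window of $2L$
steps. If the slot is not fresh, it uses this window to send one of its two
crates up the 4-ary tree to the root, and it gets back a crate of the other
kind. The pointer to the crate moves one hop per step, and the round trip has
$L+O(1)\le2L$ hops. Refilling therefore costs $O(1)$ messages per step, and
every epoch begins with all slots of its system fresh.

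\paragraph{Searches.}
Let $y$ be the number of full blocks of a hub minus $3P$. A swap at the hub is
called a \emph{tick}, and it changes $y$ by one. When a tick brings $|y|$ to
$2P$ and the hub is not already searching, it starts a \emph{search}. At this
tick and at each later tick of the search it \emph{probes} one slot, as follows.
\begin{itemize}
\item If the hub has claimed no slot in the current epoch, it probes its private
slot.
\item Otherwise its \emph{base} is the depot of the slot that it claimed last.
The search runs through $j=1,\dots,L$. For each $j$ it runs through the $9^r$
walks of $r$ moves from the base, where a move follows one of the eight edges or
stays put. It probes slot $j$ of the depot where the walk ends.
\end{itemize}
If the probed slot is fresh, the hub claims it. It gives the slot a crate of its
surplus kind, takes the opposite crate, and ends the search.

Between probes the hub keeps only a counter and a pointer to the slot that it
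claimed last. That pointer is erased when the slot is refilled. So at most one
such pointer enters any slot, and the hub can tell from it whether it has made a
claim in the current epoch. Each probe starts again from this pointer and takes
$O(r+\log L)=O(\log L)$ operations.

The base moves with every claim. This lets a hub under sustained attack leave an
exhausted region. The next lemma shows that the hubs cannot block one another.

\begin{lemma}
\label{lem:search}
Suppose that there are at most $q$ requests per step, that $0.01\le f\le0.99$
throughout, and that $M$ is large in terms of $q$. Then every search ends within
$P$ probes, and $|y|<3P$ at all times.
\end{lemma}

\begin{proof}
A search that succeeds within $P$ probes has $P<|y|<3P$ throughout. So its ticks
and its final exchange are possible, and the exchange lowers $|y|$ by $P$, to a
value below $2P$. It is therefore enough to rule out a first moment at which
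some search has failed $P$ times.

Consider such a moment. A probe of a private slot always succeeds, and a search
that crosses into a new epoch probes its private slot next. So the failing
search has made all its probes in the current epoch.

We first count the searches of this epoch. At its start $\sum|y|\le3PH$, where
the sum is over the hubs. Since $P\ge L(L+1)^2$, the epoch has at most
$qE\le PH$ ticks when $M$ is large. Each tick raises the sum by at most one, and
each completed search lowers it by $P$. So at most $4H$ searches have been
completed in this epoch, and at most $H$ are still open.

Let $S_0$ be the set of these searches that have probed a non-private slot in
this epoch, so $|S_0|\le5H$. For $1\le j\le L$, let $S_j\subseteq S_{j-1}$
consist of those that have completed their pass over the slots numbered $j$
without success. Let $U_j$ be the set of bases of the searches in $S_j$.

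Each search in $S_0$ directly follows a claim made by the same hub, in this
epoch, at its base. A depot has $L+1$ slots, and each is claimed at most once in
the epoch. Hence $|U_j|\ge|S_j|/(L+1)$.

Slot $j$ of every depot within distance $r$ of $U_j$ has been claimed in this
epoch. The search that claimed it belongs to $S_{j-1}\setminus S_j$, and
different slots were claimed by different searches. By \eqref{eq:ball},
\[
|S_{j-1}|-|S_j|\ \ge\ \min\{(L+1)|U_j|,\ 8H\}\ \ge\ |S_j| .
\]
Thus $|S_L|\le5H/2^L=5H/M<1$. But the failing search belongs to $S_L$, a
contradiction.
\end{proof}

A request now causes at most $h+1$ swaps and one probe, so it costs
$O(\log\log n)$ messages. By Lemma~\ref{lem:counters}, $Q$ requests cause $O(Q)$
swaps and at most $Q/2^h$ ticks. A tick leads to at most one probe and one
refill, which cost $O(L)$ together. Since $2^h\ge L$, the total cost is $O(Q)$.

\subsection{Growing and shrinking networks}
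\label{sec:resize}

For the starting network choose $M$ with $0.1\le n/(kKM)\le0.4$. Fill the seats
so that the stock consists of complete crates, and absorb the remainder in the
slacks. By \eqref{eq:size}, $0.099\le f\le0.4$.

The root counts its crates. If its full crates come to hold at least $KM/2$
seats, it starts a \emph{rebuild} with $M'=4M$ teams. If they come to hold at
most $KM/16$ seats, it starts one with $M'=M/4$ teams. At that moment
$f\in[0.5,0.502]$ or $f\in[0.062,0.064]$, respectively. No rebuild starts while
$n$ is within $10\%$ of its initial value, which proves
Theorem~\ref{thm:upper}(e).

A rebuild is carried out by a \emph{builder}, a program with $O(1)$ words of
state that is stored in a team like any other record. It joins team $z$ of the
larger structure to team $\lfloor z/4\rfloor$ of the smaller one by a
\emph{cross link}. By our numbering, this map reduces the coordinates modulo the
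smaller side length, so it sends Margulis edges to Margulis edges. Each team has
a flag telling it which structure serves its requests. If that is not its own
structure, it forwards them over a cross link. There are three phases.

\paragraph{1. Construction.}
All teams use the old structure. The builder creates the new teams in order,
each with its cross links, and obtains their members by requests to the old
structure. It fills $0.02KM'$ of the new seats, rounded so that the new stock
will consist of complete crates.

It then lays the new Margulis edges. To find a neighbor it takes a cross link,
the corresponding old edge, and a cross link back, which is $O(1)$ operations.
It builds the 4-ary tree level by level on consecutive teams. It lays each of
the $o(M'/\log M')$ pointers of the depot systems by looking up the two ends in
that tree.

Finally it assembles the blocks and crates from consecutive seats of the same
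kind, by repeated joining as in a binary counter. Unfinished blocks are chained
through their sibling pointers, so no extra memory is needed.

\paragraph{2. Switching.}
The builder passes through all teams and sets their flags to the new structure.
Both structures serve requests in the meantime. It then waits for two old
epochs, which is $o(M)$ steps. After that the old structure is silent.

\paragraph{3. Dissolution.}
The builder dissolves the old teams in order. The members of each enter a
cross-linked new team one by one, as if they were newcomers, and all pointers to
the dissolved team are dropped. At the end the builder visits the new root,
which may start rebuilds from then on.

\medskip
Count the creation or dissolution of one team as a single operation, involving
$O(1)$ requests. A rebuild then has $O(M)$ operations. The builder performs a
constant number of them per step, chosen so that the rebuild takes at most $M$
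steps. So there are at most $q=O(1)$ requests per step. The event, the refilling
of each structure, and the builder use four separate portions of a step, so
their operations never overlap.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Parts (b) and (e) were shown above. Lemma~\ref{lem:expansion} gives (a), with
the old teams as the core in phase~1 and the new teams as the core afterwards.

We check that $0.01\le f\le0.99$ for every structure in use. Between rebuilds
$0.06\le f\le0.51$. During a rebuild there are at most $M$ events, and they
change either fraction by at most $0.0004$. Phase~1 lowers the old fraction by
at most $0.081$ when growing, and by at most $0.006$ when shrinking. The new
fraction starts near $0.02$, and the builder only raises it. By \eqref{eq:size}
it ends in $[0.12,0.26]$. So Lemma~\ref{lem:search} always applies.

A step contains $O(1)$ operations and $O(1)$ requests, and $M=\Theta(n)$. This
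gives (c). A rebuild, with its requests, adds $O(M)$ to the total cost. Before
it starts, $f$ must move from $[0.099,0.4]$ to one of the two thresholds, which
takes at least $0.03KM$ events since the start or the previous rebuild. This
gives (d).

Without a clock, use the counting strategy with the same thresholds, and run
each rebuild to completion at once, omitting the depots and the waiting. The
same arguments and Proposition~\ref{prop:counting} give (a), (b), (d) and (e).
\end{proof}

\subsection{Why the worst case cannot be improved}
\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. When $m-n$ is fixed, the edges beyond a
spanning tree are a scarce resource. Joins made all over the network would
dilute them until some small set expands poorly. This takes far more joins than
the theorem allows. However, if the strategy sends few messages, the fate of a
small set depends on only a few of these joins, and the attacker can perform
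just those.

A \emph{schedule} is a set of joins, each with a contact and a step. It is
\emph{legal} if its steps are distinct. The programs of the nodes also define
runs on the illegal schedules used below, but (i)--(iii) apply only to legal
ones. A node is \emph{active} in a round if it sends or receives a message, or
takes part in a join.

Suppose that every step of every legal run uses at most $B\le\gamma\log\log N$
messages, where $\gamma>0$ is a small constant and $N$ is large. Then at most
$b=2B+2$ nodes are active in a step. We may assume $\Delta\ge3$ and $\eta\le1$.
Put
\begin{gather*}
s=\lceil4/\eta\rceil,\qquad g=100b,\qquad R=\Delta(g+2s+1),\qquad
A=\Delta^{3R+1},\\
J=\lceil32\Delta A/\eta\rceil,\qquad \Lambda=A^{J+3},\qquad
\tau_j=(1000J\Lambda^2)^{J+1-j}.
\end{gather*}
Cut time into consecutive windows $I_1,\dots,I_J$ of lengths
$\tau_1,\dots,\tau_J$, and ignore all later steps. For small $\gamma$ we have
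$A\le(\log N)^{1/3}$. The total length $\tau$ then satisfies
$\log\tau=O(J^2\log A)=o(\log N)$, so $\tau=N^{o(1)}$. Let $Z$ be the set of
nodes that are ever active in the run without events. Then $|Z|\le b\tau$.

\paragraph{Layers and cones.}
We construct random \emph{layers} of joins $X_1,\dots,X_J$. The joins of $X_j$
occur in $I_j$, and all contacts are original nodes. Let $G_j$ be the network at
the end of $I_j$ in the run on $X_1\cup\dots\cup X_j$, and let $G_0$ be the
starting network. We maintain three properties.
\begin{itemize}
\item $G_j$ has maximum degree at most $\Delta$. In particular, at most $A$
nodes lie within distance $3R$ of any node.
\item Every join has a \emph{footprint} of at most $g$ nodes, including its
contact and its newcomer. The footprint is disjoint from $Z$ and from the other
footprints of its layer.
\item In the run on $X_1\cup\dots\cup X_j$, the nodes of $Z$ behave as in the
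run without events. Every other message is sent inside a footprint, during the
window of its join.
\end{itemize}

Call a set of joins \emph{closed} if, with each join, it contains all joins of
earlier layers whose footprints meet the footprint of that join. Closed sets can
be \emph{replayed}: in the run on a closed set $Y$, the nodes of $Z$ and the
joins of $Y$ behave as in the full run, and nothing else happens. This follows
by induction on the rounds. A node in a current footprint of $Y$ has received
the same messages as in the full run. Any other node outside $Z$ has the history
that it has in the run on $X_1\cup\dots\cup X_i$, where $i$ is the last layer in
which $Y$ touched it (or $0$), and in that run it stays silent.

After layer $j$, the \emph{ball} of a node $w$ consists of the nodes within
distance $R$ of $w$ in $G_j$. The \emph{cone} of $w$ is the smallest closed set
containing all joins whose footprints meet the ball. The \emph{territory} of $w$
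is the union of the ball and the footprints of the cone. We call $w$
\emph{clean} if its ball avoids $Z$ and its cone is legal. In that case
replaying the cone is a legal run that reproduces the ball, with all its edges
and stored addresses.

For each node in the footprint of a join, consider the previous and the next
join whose footprint contains that node. This gives each join at most $g$
immediate predecessors and at most $g$ immediate successors, so at most $g^J$
ancestors and $g^J$ descendants, counting itself. Consequently each cone and
each territory has size at most $\Lambda$. Likewise, each node lies in at most
$\Lambda$ territories, and each join in at most $\Lambda$ cones.

\paragraph{Constructing layer $j$.}
Let $v$ be an original node that is clean after layer $j-1$, and let $t\in I_j$.
The \emph{trial} $(v,t)$ adds a single join at $v$ in step $t$ to the first
$j-1$ layers. The trial raises an \emph{alarm} in the first round in which
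either of the following holds:
\begin{itemize}
\item more than $g$ nodes outside $Z$ have been active since $I_j$ began;
\item a node outside $Z$ is active after the end of $I_j$.
\end{itemize}
By (i), applied to the replay of the cone of $v$, each newly activated node
other than the newcomer lies within distance $\Delta$ in $G_{j-1}$ of a node
activated before it. So up to and including the alarm round, the trial activates
only the newcomer and nodes of the ball of $v$. Up to that round it therefore
unfolds in the same way on top of the cone of $v$ alone.

Every original node $v$ independently draws a uniform step $t_v\in I_j$, and a
bit that equals $1$ with probability $p=1/(2A)$. We put the join $(v,t_v)$ into
$X_j$ if all of the following hold:
\begin{itemize}
\item $v$ is clean and its trial raises no alarm;
\item the bit of $v$ is $1$;
\item every other original node within distance $2R$ of $v$ in $G_{j-1}$ has
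bit $0$.
\end{itemize}
Its footprint is the set of nodes outside $Z$ that the trial activates.

The chosen balls are disjoint, so these joins do not interact, and the last two
properties persist. Each chosen join together with the cone of its contact is
legal, so the degree bound persists as well. Comparing this legal run with the
run on the cone alone, (ii) shows that the join adds exactly one edge on
balance. The activity of $Z$ adds none. Hence, if $G_J$ has $n_J$ nodes, it has
at most $n_J+\Delta N/2$ edges.

\begin{lemma}
\label{lem:clean}
The number $u_j$ of nodes that are not clean after layer $j$ satisfies
$\mathbb E\,u_j\le N/100$.
\end{lemma}

\begin{proof}
Consider the history of a node through layer $j$, together with the joins on
which it depends. These are determined by the layer-$j$ draws of the nodes
within distance $3R$ of it in $G_{j-1}$, and by the same data for those nodes
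through layer $j-1$. For a possible newcomer of layer $j$, use its contact
instead. Unrolling this recursion finds the ball and the cone of a given node
while reading at most $2A^{J+1}\le\Lambda$ draws.

Each newly read step is independent of those read before, and uniform on at
least $\tau_J$ values. So two of them coincide with probability at most
$\Lambda^2/\tau_J=1/(1000J)$. There are at most $(J+1)N$ possible nodes. In
addition, at most $A|Z|=o(N)$ balls meet $Z$.
\end{proof}

Call the draws \emph{balanced} if no step of any window $I_i$ is drawn by more
than $2N/\tau_i$ nodes. Since $\tau=N^{o(1)}$, the Chernoff bound shows that
this holds with probability $1-o(1)$.

\begin{lemma}
\label{lem:alarms}
If the draws of the earlier layers are balanced, at most $N\tau_j/10$ trials of
layer $j$ raise an alarm.
\end{lemma}

\begin{proof}
We build a legal schedule greedily, starting from the empty one. A trial $(v,t)$
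that raises an alarm is \emph{eligible} unless one of the following holds:
\begin{enumerate}
\item the step $t$ is already used;
\item the cone of $v$ contains a join at a step that is already used;
\item the territory of $v$ meets a territory chosen earlier, or contains a node
that is active in the run on one of the schedules formed so far.
\end{enumerate}
While possible, choose an eligible trial with the earliest alarm round, and add
its join and its cone to the schedule. The schedule stays legal. Trials never
regain eligibility, so the chosen alarm rounds are nondecreasing.

The territory of a newly chosen trial is untouched in the previous run. So up to
and including its alarm round, the trial unfolds as it does alone, and nothing
changes outside its territory and its newcomer. In particular it does not
disturb the earlier choices before their alarms. Thus in the final run all
chosen trials raise their alarms, on disjoint sets of nodes.

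Each alarm accounts either for more than $g$ nodes active during $I_j$, or for a
node active after $I_j$. Since the final run is legal, the number of chosen
trials is at most
\[
\frac{b\tau_j}{g}+b\sum_{i>j}\tau_i\ \le\ \frac{\tau_j}{50}.
\]

At the end no trial is eligible. Condition 1 excludes at most $N\tau_j/50$
trials. Condition 2 is void for $j=1$. For $j>1$ the chosen cones use at most
$\Lambda\tau_j$ steps. Each of these is the step of at most $2N/\tau_{j-1}$
joins, and each such join lies in at most $\Lambda$ cones. So condition 2
excludes at most $2\Lambda^2N\tau_j/\tau_{j-1}\le N/500$ nodes $v$. Condition 3
excludes at most $\Lambda(\Lambda\tau+b\tau^2)=o(N)$ nodes $v$. Each excluded
node accounts for $\tau_j$ trials, and the total is below $N\tau_j/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:clean} and~\ref{lem:alarms}, in expectation at least half of
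the original nodes $v$ are clean and draw a step whose trial raises no alarm.
The bits are independent of this, and they select a given $v$ with probability
at least $p(1-p)^A\ge p/2$. So $\mathbb E|X_j|\ge pN/4=N/(8A)$, and
\begin{equation}
\label{eq:many}
\mathbb E\,n_J\ \ge\ \frac{JN}{8A}\ \ge\ \frac{4\Delta N}{\eta}.
\end{equation}

Partition $G_J$ into connected \emph{pieces} of at most $(\Delta+1)s$ nodes,
each of which has at least $s$ nodes or is a whole component. To do so, take a
rooted spanning tree of each component and repeatedly cut off a lowest subtree
with at least $s$ nodes. Add any remainder to an adjacent piece if there is one.

A piece $W$ that contains a clean node lies in that node's ball. It therefore
occurs, with the same incident edges, in a legal run. By (iii), at least
$\eta|W|$ edges leave it, so it is not a whole component. Hence the number $\Pi$
of pieces is at most $n_J/s+u_J$.

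The pieces contain at least $n_J-\Pi$ edges, so at most $\Delta N/2+\Pi$ edges
join different pieces. Summing over the pieces that contain a clean node gives
\[
\eta\,(n_J-u_J)\ \le\ \Delta N+\frac{2n_J}{s}+2u_J .
\]
Since $2/s\le\eta/2$, we get $\eta n_J/2\le\Delta N+3u_J$. Taking expectations
and using \eqref{eq:many} and Lemma~\ref{lem:clean} gives
$2\Delta N\le\Delta N+0.03N$, a contradiction.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}

We have shown that nodes with constant memory can keep a network of any average
degree above~2 an expander under arbitrary attacks. The cost is constant per
event in the amortized sense, and $O(\log\log n)$ messages in the worst step.
For deterministic strategies that conserve edges and know only nearby nodes,
both bounds are optimal.

The main question left open is whether the worst-case bound can be reached
without a clock. We use the clock to refill the depots and to spread out the
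rebuilds. It would also be interesting to know whether the lower bound survives
when $m-n$ is allowed to vary.

Our constants are far too large for practical use, and we have not tried to
reduce them. Finally, our threshold at average degree~2 concerns the best
possible strategy. Whether the simple second-neighbor rule of \citet{csardi04}
has a phase transition at the same value is not settled here.

\end{document}
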